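\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{\textsc{Claim}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\Pf}{\mathcal P_{\rm fin}}
\newcommand{\Pone}{\mathcal P_{{\rm fin},1}}
\newcommand{\Pzero}{\mathcal P_{{\rm fin},0}}
\newcommand{\Px}{\mathcal P_{{\rm fin},\times}}
\newcommand{\Len}{\mathsf L}
\newcommand{\Lm}{\mathsf L^{\mathsf m}}
\newcommand{\LLm}{\mathscr L^{\mathsf m}}
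\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Sets of lengths in power monoids]{On Sets of Lengths in Power Monoids \\ and a Conjecture of Fan and Tringali}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a monoid, and let $\Pone(H)$ be the monoid formed by the finite subsets of $H$ containing the identity, under setwise multiplication. We prove that, if $H$ has an element of infinite order, then every non-empty finite set $L$ of integers greater than one is a set of lengths of $\Pone(H)$, and the number of factorizations of each length can be prescribed at will. This confirms a conjecture of Fan and Tringali.

Next, we show that $L$ is both a set of lengths and a set of minimal lengths of $\Pone(G)$ for every group $G$, finite or infinite, with at least $C^{\max L}$ elements, where $C$ is an absolute constant. The bound is optimal up to the value of $C$. It follows that an atomic monoid $\Pone(H)$ has every such $L$ as a set of minimal lengths if and only if $H$ is infinite.
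\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The set of lengths of an element of a monoid records the possible numbers of factors in its factorizations into atoms, and much of Factorization Theory is concerned with the shape of these sets \cite{GeHK06}. In some monoids they are highly structured. In others they obey no restriction: By a theorem of Kainrath \cite{Ka99}, every non-empty finite subset of $\NN_{\ge2}$ is a set of lengths of any Krull monoid with infinite class group and prime divisors in all classes. The present paper establishes results of the second kind for decompositions of finite sets into sumsets and product sets.

To be specific, let $H$ be a monoid with identity $1_H$. Its non-empty finite subsets form the \emph{power monoid} $\Pf(H)$ under the operation
\[
XY:=\{xy: x\in X,\ y\in Y\}.
\]
Those containing a unit form the \emph{restricted power monoid} $\Px(H)$, and those containing $1_H$ form the \emph{reduced power monoid} $\Pone(H)$. Fan and Tringali conjectured in \cite[\S\,5]{FTr18} that, for $H$ Dedekind-finite and non-torsion, every non-empty finite subset of $\NN_{\ge2}$ is a set of lengths of $\Pf(H)$ and of $\Px(H)$; the version for $\Pone(H)$ is \cite[Conjecture 5.1]{Tr26}. To handle torsion, Antoniou and Tringali \cite{AnTr21} introduced minimal factorizations. They proved that, if $\Pone(H)$ is atomic, then the interval $\llb2,k\rrb$ is a set of minimal lengths whenever $H$ has an element of order greater than $k$ \cite[Theorem 5.7]{AnTr21}. They also asked which finite sets are sets of minimal lengths of a power monoid, and which families of such sets occur in a single one \cite[\S\,6]{AnTr21}.

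After some preparation in \S\,\ref{sec:prelim}, we consider sumsets in \S\,\ref{sec:abelian}. We associate to every finite graph a set whose factorizations correspond to the maximal cliques of the graph, and we embed this set in $\NN$ and in all large abelian groups (Theorem \ref{th:graphs}). The conjecture of Fan and Tringali follows, with an arbitrary prescribed number of factorizations of each length (Corollaries \ref{cor:mult} and \ref{cor:FT}).

In \S\,\ref{sec:groups}, we turn to groups without large abelian subgroups, which call for a different construction. The outcome is that every non-empty subset of $\llb2,k\rrb$ is a set of lengths, and of minimal lengths, of $\Pone(G)$ for \emph{every} group $G$ with at least $C^k$ elements, $C$ being an absolute constant (Theorem \ref{th:groups}). Finally, we show in \S\,\ref{sec:full} that an exponential bound is necessary. We conclude that an atomic monoid $\Pone(H)$ has all non-empty finite subsets of $\NN_{\ge2}$ among its sets of minimal lengths precisely when $H$ is infinite (Theorem \ref{th:main}).

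\section{Preliminaries}\label{sec:prelim}

We mostly follow the notation of \cite{AnTr21}.

\subsection{Generalities}
We write $\NN$ for the non-negative integers and $\llb a,b\rrb$ for $\ZZ\cap[a,b]$. The unit group of a monoid $H$ is $H^\times$. We call $H$ \emph{non-torsion} if some element has infinitely many distinct powers, and \emph{Dedekind-finite} if $xy=1_H$ implies $yx=1_H$. For additive $H$, we write $\Pzero(H)$ in place of $\Pone(H)$. The center of a group $G$ is $Z(G)$, and the centralizer of $g$ in $G$ is $C_G(g)$. Graphs are finite and simple, and a \emph{clique} is a (possibly empty) set of pairwise adjacent vertices.

\subsection{Factorizations and lengths}
Every divisor of a set $X\in\Pone(H)$ is a subset of $X$, so $\{1_H\}$ is the only unit of $\Pone(H)$. An \emph{atom} is a non-unit that is not a product of two non-units, and a \emph{factorization} of $X$ of \emph{length} $\ell$ is a word $E_1\ast\cdots\ast E_\ell$ of atoms with $E_1\cdots E_\ell=X$. The monoid is \emph{atomic} if every non-unit has a factorization. Two factorizations of $X$ belong to the same \emph{factorization class} if they differ only in the order of the atoms. A factorization of $X$ is \emph{minimal} if no shorter factorization of $X$ can be obtained from it by deleting some atoms and reordering the others.

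We denote by $\Len(X)$ and $\Lm(X)$ the sets of lengths of all factorizations and of the minimal factorizations of $X$, respectively, and we put $\LLm(\Pone(H)):=\{\Lm(X):X\in\Pone(H)\}$. Factorizations of $X$ are the same in every submonoid of $H$ containing $X$. We will need the following facts.

\begin{proposition}\label{prop:known}
Let $H$ be a monoid. The following hold:
\begin{enumerate}
\item $\Pone(H)$ is atomic if and only if $1_H\ne x^2\ne x$ for all $x\in H\setminus\{1_H\}$. In this case, $H$ is non-torsion or a group.
\item Every element of $\Lm(X)$ is at most $|X|-1$.
\item If $H$ is Dedekind-finite, then each $X\in\Pone(H)$ has the same set of lengths in $\Pone(H)$ and in $\Px(H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[Theorem 3.9, Lemma 3.8(ii), and Propositions 4.12(i) and 3.5(iii)]{AnTr21}.
\end{proof}

To move sets between monoids we use a variant of Freiman isomorphisms, cf.\ \cite[\S\,5.3]{TaVu06}.

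\begin{lemma}\label{lem:transfer}
Let $H$ and $K$ be monoids, let $X\in\Pone(H)$, and let $\varphi:X\to K$ be a map such that $\varphi(1_H)=1_K$ and
\[
xy=z\iff\varphi(x)\varphi(y)=\varphi(z),\qquad\text{for all }x,y,z\in X.
\]
Then $\varphi$ induces a bijection from the factorizations of $X$ to those of $\varphi(X)$, which preserves lengths, classes, and minimality.
\end{lemma}

\begin{proof}
Taking $y=1_H$ shows that $\varphi$ is injective. For subsets $E,F,Y$ of $X$ containing $1_H$, the hypothesis gives that $EF=Y$ if and only if $\varphi(E)\varphi(F)=\varphi(Y)$. In particular, $Y$ is an atom if and only if $\varphi(Y)$ is. This suffices, because the factors and partial products of a factorization of $X$, or of $\varphi(X)$, are subsets of that set.
\end{proof}

\subsection{Literature}
Fan and Tringali \cite[\S\,4]{FTr18} realized the sets $\{k\}$, $\{2,k\}$, and $\llb2,k\rrb$ as sets of lengths of $\Pzero(\NN)$. The strongest subsequent result known to us is due to Reinhart \cite[Theorem 1.1]{Re25}, who realized all finite sums of sets of the form $\{1\}$ or $\{2,k\}$, as well as the intervals $\llb k,k+2\rrb$, and showed that every rational number $\ge1$ is an elasticity. The conjecture is also discussed by Bienvenu and Geroldinger \cite{BiGe25}, and it is listed as open in the survey \cite{Tr26}. For torsion groups, we know of no realization theorem going beyond \cite[Theorem 5.7]{AnTr21}; later work on minimal factorizations in power monoids includes \cite{CoTr25}, where the issue is uniqueness.

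Two ingredients of \S\,\ref{sec:abelian} have precedents in these papers. Sums of independent $2$-element sets serve as a source of unique factorizations in \cite{FTr18, Re25}, and the uniqueness of complementary summands, under the name of relative cancellativity, is the main tool of \cite{Re25}.

\section{Sumsets and maximal cliques}\label{sec:abelian}

In this section, $\Lambda$ denotes $\ZZ$ or $\ZZ/p\ZZ$ with $p$ prime. Note that, if $n\ge2$ and $e_1,\dots,e_n$ is the standard basis of $\Lambda^n$, then the \emph{simplex} $\{0,e_1,\dots,e_n\}$ is an atom of $\Pzero(\Lambda^n)$. Indeed, it does not contain $e_i+e_j$ for $i\ne j$, so two non-unit summands would both be equal to $\{0,e_i\}$ for a single $i$, which is absurd.

Our construction rests on sets that have either of two given atoms as a summand, but not the sum of the two.

\begin{definition}\label{def:switch}
Let $M$ be an abelian group and $A$ an atom of $\Pzero(M)$. A set $Y\subseteq M$ is \emph{$A$-rigid} if $Y=A+W$ for exactly one $W\subseteq M$. A \emph{switch} for $A$ is a finite set $Z\subseteq M\times M$ such that
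\begin{enumerate}[label={\rm(S\arabic*)}]
\item\label{S1} every row $\{x:(x,y)\in Z\}$ and every column $\{y:(x,y)\in Z\}$ is $A$-rigid;
\item\label{S2} $Z$ is not a union of translates of $A\times A$.
\end{enumerate}
\end{definition}

The empty set is $A$-rigid. So is $A$, for if $A+W=A$ and $0\ne w\in W$, then $A=A+\{0,w\}$ is not an atom.

\begin{example}\label{exa:switch}
The nine-point set
\[
Z:=(\{0,1\}\times\{0,1\})\cup(\{2,3\}\times\{2,3\})\cup\{(2,1)\}
\]
is a switch for $A=\{0,1\}\subseteq\ZZ$. Its non-empty rows and columns are intervals with two or three elements, and these are $A$-rigid. Moreover, each translate of $A\times A$ through $(2,1)$ contains one of the points $(2,0)$, $(1,2)$, $(3,1)$, none of which is in $Z$.
\end{example}

This example is enough for the conjecture of Fan and Tringali. The next lemma is needed only for groups with many elements of small order.

\begin{lemma}\label{lem:p-switch}
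For every prime $p$, the simplex $A=\{0,e_1,\dots,e_{10}\}\subseteq(\ZZ/p\ZZ)^{10}$ has a switch with fewer than $2^{12}$ elements.
\end{lemma}

\begin{proof}
Reading indices modulo $10$, put
\[
N_1:=\{e_m-e_{m+1}:1\le m\le5\},\qquad N_2:=\{e_m-e_{m+1}:6\le m\le10\},
\]
and $N:=N_1\cup N_2\cup\{0,-e_1,-e_6\}$. Let $z\in A+N$ be non-zero. Its support lies in a set of the form $\{x,m,m+1\}$, so we can pick $n\notin\{1,6\}$ with $n-1,n,n+1\notin\supp z$ (at most $2+3+4$ values are excluded). We claim that
\begin{equation}\label{eq:private}
z'\in N\ \text{ and }\ e_n+z\in A+z'\quad\Longrightarrow\quad z'=z.
\end{equation}
Otherwise, $e_n+z=a+z'$ for some $a\in A\setminus\{e_n\}$. Then $n\in\supp z'$, whence $\supp z'\subseteq\{n-1,n,n+1\}$. Comparing coordinates on $\supp z$ gives $a=z$, and so $e_n=z'\in N$, which is false.

Suppose now that $A+W=A+N'$ with $N'\subseteq N$. Applying \eqref{eq:private} first to the non-zero elements of $W$, and then to those of $N'$, we find that
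\begin{equation}\label{eq:almost}
W\setminus\{0\}=N'\setminus\{0\}.
\end{equation}
In particular, $A+N'$ is $A$-rigid whenever it does not contain $A$.

Set $P_i:=A+N_i$, $P:=P_1\cup P_2$, $T_1:=A-e_1$, $T_2:=A-e_6$, and
\[
Z:=\{(0,0)\}\cup(P_1\times T_1)\cup(P_2\times T_2)\cup(T_1\times P_1)\cup(T_2\times P_2).
\]
Then $|Z|\le1+4\cdot55\cdot11<2^{12}$. As $Z$ is symmetric, we need only examine its rows $Z_y:=\{x:(x,y)\in Z\}$. The set $P$ contains every $e_m$, and a look at supports shows that it contains neither $0$ nor $e_6-e_1$. Thus
\[
Z_0=P\cup\{0\}=A+(N_1\cup N_2\cup\{0\}),
\]
and this is $A$-rigid by \eqref{eq:almost} and the fact that $0\notin P$. For $y\ne0$, we have $Z_y=A+N'$ for some $N'\subseteq N$, and one of the following applies:
\begin{itemize}
\item $y\notin T_1$, and $Z_y\subseteq P_2\cup T_1\cup T_2$ misses $e_3$;
\item $y\notin T_2$, and $Z_y\subseteq P_1\cup T_1\cup T_2$ misses $e_8$;
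\item $y\in T_1\cap T_2$, which forces $y=e_6-e_1$, and $Z_y=P$ misses $0$.
\end{itemize}
So $A\not\subseteq Z_y$ for all $y\ne0$, and \ref{S1} follows.

Lastly, suppose $(0,0)\in(A+w)\times(A+w')\subseteq Z$. Then $A+w\subseteq Z_0$, so $w\in N_1\cup N_2\cup\{0\}$ by rigidity; and $w=0$ because $0\notin P$. Hence $A\subseteq Z_y$ for every $y\in A+w'$, a contradiction. This proves \ref{S2}.
\end{proof}

We now use one switch for each pair of non-adjacent vertices of a graph.

\begin{proposition}\label{prop:cliques}
Let $\Gamma$ be a graph with vertex set $\llb1,d\rrb$, where $d\ge1$. For each choice of $\Lambda$, there are $r\ge1$ and $X\in\Pzero(\Lambda^r)$ for which the following hold:
\begin{enumerate}
\item The factorization classes of $X$ are in bijection with the maximal cliques of $\Gamma$, a clique $I$ corresponding to a class of length $|I|+1$.
\item Every factorization of $X$ is minimal.
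\item $|X|\le2^{14d}$, and $X\subseteq\llb0,3\rrb^r$ if $\Lambda=\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $A\subseteq M$ and its switch $Z$ from Example \ref{exa:switch} if $\Lambda=\ZZ$, and from Lemma \ref{lem:p-switch} otherwise. Let $A_i$ be the copy of $A$ in the $i$-th factor of $M^d$. Put $A_I:=\sum_{i\in I}A_i$ for $I\subseteq\llb1,d\rrb$, and $Q:=A_{\llb1,d\rrb}$. For non-adjacent vertices $i<j$, define
\[
Z_{ij}:=\{x\in M^d:(x_i,x_j)\in Z\text{ and }x_h\in A\text{ for all }h\ne i,j\}.
\]
Let $Y_0=Y_1=Y_2=Q$, and let $Y_3,\dots,Y_n$ be a (possibly empty) list of the sets $Z_{ij}$. With $\{t_0=0,t_1,\dots,t_n\}$ denoting the simplex of $\Lambda^n$, set
\[
X:=\bigcup_{s=0}^n\,(Y_s+t_s)\subseteq M^d\oplus\Lambda^n.
\]
Then $0\in X$ and $|X|\le(d^2+3)2^{12d}$, and (iii) is clear. We prove the rest in three steps.

\smallskip
\textsc{Step 1:} \emph{If $Q=E_1+\cdots+E_m$ in $\Pzero(M^d)$, then $E_h=A_{I_h}$ for pairwise disjoint sets $I_1,\dots,I_m$ with union $\llb1,d\rrb$.}

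Since $A$ is an atom, for each $i$ exactly one summand has a non-zero projection on the $i$-th factor. Let $I_h$ be the set of all $i$ for which this summand is $E_h$. Projecting on the factors indexed by $I_h$ gives $E_h=A_{I_h}$.

\smallskip
\textsc{Step 2:} \emph{If $I$ is a clique, then each equation $A_I+W=Y_s$ has exactly one solution $W\subseteq M^d$. Otherwise, one of these equations has no solution.}

An equation $A_h+W=Y$ splits into independent equations, one on each coset of the $h$-th factor. If the sections of $Y$ along these cosets are all equal to $A$ or empty, then the unique solution is obtained from $Y$ by setting the $h$-th coordinate to zero, because $A$ and $\emptyset$ are $A$-rigid. This settles the case $Y_s=Q$. For $Y_s=Z_{ij}$, it allows us to cancel, one at a time, all the $A_h$ with $h\in I\setminus\{i,j\}$. We are left with an equation $A_{I\cap\{i,j\}}+W=Y$, where $Y$ is the Cartesian product of $Z$ with copies of $A$ and $\{0\}$. This has exactly one solution if $\{i,j\}\not\subseteq I$, by \ref{S1}; and none if $\{i,j\}\subseteq I$, by \ref{S2}.

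\smallskip
\textsc{Step 3:} \emph{The factorizations of $X$.}

By Step 2, the equation $A_I+F=X$ is solvable if and only if $I$ is a clique, and then it has a unique solution $X_I$. We have $X_I\cap M^d=A_{\llb1,d\rrb\setminus I}$ and $X_I\not\subseteq M^d$. So the sets $X_I$ are pairwise distinct non-units of $\Pzero(M^d\oplus\Lambda^n)$, and none of them is an $A_i$.

Let $X=E_1+\cdots+E_\ell$ be any decomposition into sets containing $0$. The projection of $X$ on $\Lambda^n$ is an atom, so all summands but one, say $E_\ell$, lie in $M^d$. Then $Q=E_1+\cdots+E_{\ell-1}+(E_\ell\cap M^d)$. By Step 1, we have $E_h=A_{I_h}$ for $h<\ell$, with the $I_h$ pairwise disjoint. Their union $I$ must be a clique, and $E_\ell=X_I$.

If $X_I=E+F$ with $E$ and $F$ non-units, this description of $X=A_I+E+F$ yields a clique properly containing $I$. Conversely, if $i\notin I$ and $I\cup\{i\}$ is a clique, then $X_I=A_i+X_{I\cup\{i\}}$ by uniqueness. Hence $X_I$ is an atom if and only if $I$ is a maximal clique. Also, $A_I$ is an atom if and only if $|I|=1$. Up to order, the factorizations of $X$ are therefore
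\[
A_{i_1}\ast\cdots\ast A_{i_m}\ast X_I,\qquad\text{with }I=\{i_1<\dots<i_m\}\text{ a maximal clique}.
\]
This proves (i), and (ii) follows because $X_I$ occurs in only one class.
\end{proof}

\begin{theorem}\label{th:graphs}
Let $\Gamma$ be a graph on $d\ge1$ vertices, and let $H$ be a monoid. Assume that $H$ is non-torsion, or that $H^\times$ has an abelian subgroup with at least $2^{210d}$ elements. Then there is $X\in\Pone(H)$ satisfying parts {\rm(i)} and {\rm(ii)} of Proposition \ref{prop:cliques}.
\end{theorem}

\begin{proof}
It is enough to map one of the sets $X$ of Proposition \ref{prop:cliques} into $H$ as in Lemma \ref{lem:transfer}. If $H$ is non-torsion, it has a submonoid isomorphic to $\NN$. We then take $\Lambda=\ZZ$ and $\varphi(x):=\sum_i7^{i-1}x_i$, noting that no carries occur when two such numbers are added in base $7$.

Otherwise, $H^\times$ has a \emph{finite} abelian subgroup $G$ with $|G|\ge q^5$, where $q:=2^{42d}$. Write $G$ additively and set $G[m]:=\{g\in G:mg=0\}$. We need a homomorphism $\Lambda^r\to G$ that kills no non-zero vector of the form $x+y-z$ with $x,y,z\in X$. There are fewer than $q$ such vectors, so it suffices to find a random homomorphism that kills each with probability at most $1/q$.

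If $|G[p]|\ge q$ for some $p\in\{2,3,5\}$, take $\Lambda=\ZZ/p\ZZ$ and map the basis vectors to independent uniform elements of $G[p]$. The image of a non-zero vector is then uniform in $G[p]$. In the remaining case,
\[
|G[60]|\le|G[2]|^2\,|G[3]|\,|G[5]|<q^4.
\]
Take $\Lambda=\ZZ$ and map the basis vectors to independent uniform elements of $G$. Each vector in question has a non-zero coordinate in $\llb-3,6\rrb$. This coordinate divides $60$, so the vector is killed with probability at most $|G[60]|/|G|\le1/q$.
\end{proof}

\begin{corollary}\label{cor:mult}
Let $H$ be a non-torsion monoid or an infinite abelian group, let $L\subseteq\NN_{\ge2}$ be finite and non-empty, and let $f:L\to\NN_{\ge1}$ be a function. Then there is $X\in\Pone(H)$ such that $\Len(X)=\Lm(X)=L$ and $X$ has exactly $f(\ell)$ factorization classes of length $\ell$ for every $\ell\in L$.
\end{corollary}

\begin{proof}
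Apply Theorem \ref{th:graphs} to the disjoint union, over $\ell\in L$, of $f(\ell)$ complete graphs on $\ell-1$ vertices.
\end{proof}

\begin{corollary}[The Fan--Tringali conjecture]\label{cor:FT}
If $H$ is a Dedekind-finite, non-torsion monoid, then every non-empty finite subset of $\NN_{\ge2}$ is a set of lengths of $\Px(H)$ and of $\Pf(H)$.
\end{corollary}

\begin{proof}
For $\Px(H)$, combine Corollary \ref{cor:mult} with Proposition \ref{prop:known}(iii). Since a product in $H$ is a unit only if all its factors are, every divisor in $\Pf(H)$ of an element of $\Px(H)$ lies in $\Px(H)$. So the set of lengths of such an element is the same in both monoids.
\end{proof}

\section{Product sets in arbitrary groups}\label{sec:groups}

There are infinite groups of odd prime exponent whose abelian subgroups have bounded order \cite{Ol82}. Their reduced power monoids are atomic, but Theorem \ref{th:graphs} says little about them. Here we give a second construction, which takes advantage of the lack of commutativity. Throughout, $G$ is a multiplicative group with identity $1$.

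\subsection{Generic elements}
We begin with a descent through centralizers, of the kind classically used to find large abelian subgroups, cf.\ \cite{HaKu64}.

\begin{lemma}\label{lem:dichotomy}
Let $n\ge1$. Suppose that $|G|\ge2^{13n+1}$ and every abelian subgroup of $G$ has fewer than $2^n$ elements. Then there is a finite set $S\subseteq G$ with $|S|\ge2^n$ and
\begin{equation}\label{eq:sparse}
|S\cap C_G(g)h|\le2^{-11}|S|,\qquad\text{for all }g\in S\text{ and }h\in G.
\end{equation}
\end{lemma}

\begin{proof}
If $S$ lies in a subgroup $K$, then the left-hand side of \eqref{eq:sparse} is at most $|C_K(g)|$. Moreover, if $g\in K\setminus Z(K)$, then the center of $C_K(g)$ properly contains $Z(K)$.

Assume first that $G$ is finite. Starting with $K=G$, replace $K$ by $C_K(g)$ as long as there is $g\in K\setminus Z(K)$ with $[K:C_K(g)]\le2^{12}$. The order of the center at least doubles at each step, so the process ends in fewer than $n$ steps. The final group $K$ has order at least $2^{n+1}$, and hence is non-abelian. Thus $S:=K\setminus Z(K)$ has at least $|K|/2$ elements, and $|C_K(g)|<2^{-12}|K|\le2^{-11}|S|$ for all $g\in S$.

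Now let $G$ be infinite. By the previous case, we may assume that its finite subgroups have order less than $2^{13n+1}$. Choose an infinite subgroup $K$ with $|Z(K)|$ as large as possible. Then $C_K(g)$ is finite for every $g\in K\setminus Z(K)$, and any set $S\subseteq K\setminus Z(K)$ with $2^{13n+12}$ elements will do.
\end{proof}

Fix $d\ge1$ and $J\subseteq\llb1,d-1\rrb$. Consider the formal \emph{letters}
\[
a_{i,x}\quad(i\in\llb1,d+1\rrb,\ 0\ne x\in\ZZ/11\ZZ)\qquad\text{and}\qquad t_j\quad(j\in J).
\]
The \emph{level} of $a_{i,x}$ is $i$, and that of $t_j$ is $d+1$. We let $a_{i,0}$ stand for the empty word, which is not a letter. A \emph{basic word} is either some $t_j$ or a word $a_{1,x_1}a_{2,x_2}\cdots a_{d+1,x_{d+1}}$ with $x_i\in\ZZ/11\ZZ$. In particular, every letter is a basic word. An occurrence of the inverse of a letter counts as an occurrence of that letter.

\begin{definition}
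An assignment of values in $G$ to the letters is \emph{generic} if the following hold:
\begin{enumerate}[label={\rm(G\arabic*)}]
\item\label{G1} If some letter occurs exactly once in a formal product of at most $12$ basic words and inverses of basic words, then the value of the product is not $1$.
\item\label{G2} For $i\in\llb1,d\rrb$, $x\ne0$, and $y\ne z$, the elements $a_{i,x}$ and $a_{i+1,y}a_{i+1,z}^{-1}$ do not commute.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:generic}
If a finite set $S\subseteq G$ satisfies \eqref{eq:sparse} and $|S|\ge2^{55(d+1)}$, then there is a generic assignment.
\end{lemma}

\begin{proof}
Choose the values independently and uniformly from $S$. Given the values of level at most $i$, condition \ref{G2} fails for that $i$ with probability at most $10\binom{11}{2}2^{-11}<1/2$. Indeed, we may take $y\ne0$ by symmetry, and a failure means that $a_{i+1,y}\in C_G(a_{i,x})a_{i+1,z}$. So \ref{G2} holds with probability at least $2^{-d}$.

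There are at most $2\cdot11^{d+1}$ basic words, including the empty one. Hence \ref{G1} concerns at most $(4\cdot11^{d+1})^{12}\le22^{12(d+1)}<2^{54(d+1)}$ products. Each equals $1$ with probability at most $1/|S|$, as one sees by solving for a letter that occurs once. Therefore \ref{G1} fails with probability less than $2^{-d}$.
\end{proof}

\subsection{The construction}
Fix a generic assignment, and identify letters with their values. Define
\[
A_i:=\{a_{i,x}:x\in\ZZ/11\ZZ\}\quad(1\le i\le d+1),
\]
\[
U_i:=A_1\cdots A_i\quad\text{and}\quad R_i:=A_{i+1}\cdots A_d\quad(0\le i\le d),
\]
where empty products are $\{1\}$. For $j\in J$, put $g_{j,m}:=a_{j,m+1}^{-1}a_{j,m}$ and $B_j:=\{g_{j,m}:m\in\ZZ/11\ZZ\}$. The set we shall study is
\[
X:=U_dV,\qquad\text{where }V:=A_{d+1}\cup\bigcup_{j\in J}B_jt_j.
\]
The idea is that $A_1,A_2,\dots$ can only be split off $X$ from the left and in this order. The remaining factor is uniquely determined except at the steps $j\in J$, where one can add a point to it and so turn it into an atom.

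Elements of these sets are always written in the form given by their definition, which takes at most four basic words or inverses. Every equation between elements below then involves at most $12$ of these in total, so by \ref{G1} \emph{it cannot hold if some letter occurs in it exactly once}. For instance, $|A_i|=11$ and $U_0\subsetneq\dots\subsetneq U_d$. Also, $a_{i,x}a_{i,y}\notin A_i$ for distinct non-zero $x$ and $y$. Thus two non-units with product $A_i$ would both equal $\{1,a_{i,x}\}$ for a single $x$, which shows that $A_i$ is an atom.

\begin{lemma}\label{lem:cancel}
Let $W\subseteq G$. The following hold:
\begin{enumerate}
\item Let $i\in\llb1,d\rrb$, and let $\Omega\subseteq G$ consist of products of at most four basic words or inverses, with no letter of level $i$. If $A_iW=A_i\Omega$, then $W=\Omega$.
\item If $i,i'\in\llb0,d\rrb$ and $U_iW=U_{i'}$, then $i\le i'$ and $W=A_{i+1}\cdots A_{i'}$.
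\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $w\in W$ is of the form $a_{i,x}\omega$ with $\omega\in\Omega$. If $x\ne0$, choose $y\notin\{0,x\}$. Then $a_{i,y}a_{i,x}\omega=a_{i,z}\omega'$ for some $z$ and some $\omega'\in\Omega$, and one of $a_{i,x}$ and $a_{i,y}$ occurs just once. So $W\subseteq\Omega$. In turn, each $\omega\in\Omega$ equals $a_{i,x}w$ for some $w\in W\subseteq\Omega$, and \ref{G1} gives $x=0$.

(ii) We have $i\le i'$ since $|U_i|\le|U_{i'}|$. Now use (i) to cancel $A_1,\dots,A_i$ in turn.
\end{proof}

The next lemma describes the only failure of cancellation that we will meet.

\begin{lemma}\label{lem:extra}
Let $j\in J$, and set $D_j:=a_{j,1}R_ja_{j,1}^{-1}\cup a_{j,-1}R_ja_{j,-1}$. The following hold:
\begin{enumerate}
\item $1\in D_j$ and $A_j(R_jB_j\cup\{1\})=A_jR_jB_j$.
\item If $A_jW=A_jR_jB_j$, then $W=R_jB_j\cup D$ for some $D\subseteq D_j$.
\item If $\emptyset\ne D\subseteq D_j$, then $R_jB_j\cup D\ne A_{j+1}W$ for all $W\subseteq G$.
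\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_x$, $g_m$, $R$, and $B$ for $a_{j,x}$, $g_{j,m}$, $R_j$, and $B_j$. The symbols $\rho$ and $\rho'$ denote elements of $R$; these have no letter of level $j$. As $g_0=a_1^{-1}$ and $g_{-1}=a_{-1}$, we have
\begin{equation}\label{eq:D}
D_j=\bigl\{a_x\rho g_m:\rho\in R,\ \{0,x\}=\{m,m+1\}\bigr\}.
\end{equation}

(i) This holds because $1\in R$ and $a_m=a_{m+1}g_m$ for all $m$.

(ii) Suppose that some $w\in W$ is outside $RB\cup D_j$. Since $W\subseteq A_jRB$, we can write $w=a_x\rho g_m$, where $x\ne0$ and $\{0,x\}\ne\{m,m+1\}$. The symmetric difference of these two pairs contains a non-zero index $y$, and $a_y$ occurs exactly once in $a_x\rho g_m$. Choose $n$ with
\[
\{n-1,n,n+1\}\cap\{0,x,m,m+1\}=\emptyset,
\]
which excludes at most $10$ residues. Since $a_nw\in A_jRB$, there is an equation
\[
a_na_x\rho g_m=a_{x'}\rho'g_{m'},
\]
and $x'\ne n$ because $w\notin RB$. The letter $a_n$ has to occur again, so $n\in\{m',m'+1\}$. The other member of this pair is $n\pm1$; the corresponding letter has to occur again too, so $\{m',m'+1\}=\{n,x'\}$. But then $a_y$ occurs exactly once in the equation, a contradiction. Hence $W\subseteq RB\cup D_j$.

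It remains to see that each $\rho g_m$ is in $W$. Choose $n$ with $\{n-1,n,n+1\}\cap\{0,m,m+1\}=\emptyset$, and write $a_n\rho g_m=a_{x'}w$ with $w\in W$. Assume $x'\ne n$. If $w\in D_j$, then $a_n$ occurs exactly once, as $n\ne\pm1$. If $w=\rho'g_{m'}$, then $\{m',m'+1\}=\{n,x'\}$ as before, and a letter of $g_m$ occurs exactly once. Thus $x'=n$ and $\rho g_m=w\in W$.

(iii) Write $c_x:=a_{j+1,x}$, and suppose $RB\cup D=A_{j+1}W$. Pick $w\in W$ and $z$ with $c_zw\in D$. By \eqref{eq:D}, $c_zw=a_e\rho g_m$ with $\{0,e\}=\{m,m+1\}$. If $c_xw\in RB$ for some $x$, then we have an equation
\[
c_xc_z^{-1}a_e\rho g_m=\rho'g_{m'}.
\]
For $m'=m$, we cancel $g_m$ and are left with a single occurrence of $a_e$. For $m'\ne m$, the word $g_{m'}$ has a letter other than $a_e$, and this occurs exactly once. Both are impossible, so $A_{j+1}w\subseteq D_j$.

Consequently, there are three non-zero indices $x$ for which $c_xw$ lies in the same one of the two sets whose union defines $D_j$. Write that set as $hRh'$, where $h\in\{a_1,a_{-1}\}$. Since $j<d$, we have $R=A_{j+1}R_{j+1}$, so $c_xw=hc_{\sigma(x)}\rho_xh'$ for some index $\sigma(x)$ and some $\rho_x\in R_{j+1}$. For any two distinct indices $x,y$ among the three, this gives
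\[
c_xc_y^{-1}h=h\,c_{\sigma(x)}\rho_x\rho_y^{-1}c_{\sigma(y)}^{-1}.
\]
By \ref{G1}, the words $\rho_x$ and $\rho_y$ have the same letters, and so are equal; moreover, $\{\sigma(x),\sigma(y)\}=\{x,y\}$. As this holds for all three pairs, $\sigma$ fixes the three indices. Hence $h$ commutes with $c_xc_y^{-1}$, contrary to \ref{G2}.
\end{proof}

\begin{lemma}\label{lem:left}
If $X=EF$ with $E,F\in\Pone(G)$ and $F\ne\{1\}$, then $E=U_i$ for some $i\in\llb0,d\rrb$.
\end{lemma}

\begin{proof}
Put $Y_r:=U_{r+1}$ for $0\le r<d$, and $Y_d:=X$. We show by induction on $r$ that, if $Y_r=EF$ with $E,F\in\Pone(G)$ and $F\ne\{1\}$, then $E=U_i$ for some $i\le r$.

By \ref{G1}, $Y_r$ is the disjoint union of $U_r$ and one \emph{block} for each letter $\tau$ of level $r+1$. The block of $\tau$ is $U_r\tau$ if $\tau\in A_{r+1}$, and $U_dB_jt_j$ if $\tau=t_j$. Its elements contain $\tau$ once, and no other letter of level $r+1$. Recall that $E,F\subseteq Y_r$.

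Suppose that neither $E$ nor $F$ lies in $U_r$. By \ref{G1}, a product of elements of two different blocks is not in $Y_r$. So $E\cup F$ meets a single block, say that of $\tau$. But then $EF$ contains no element of $A_{r+1}\setminus\{1,\tau\}$, which is absurd. Hence $E\subseteq U_r$ or $F\subseteq U_r$. In either case, \ref{G1} gives
\[
U_r=E_0F_0,\qquad\text{where }E_0:=E\cap U_r\text{ and }F_0:=F\cap U_r.
\]

\textsc{Case 1:} $E\subseteq U_r$. If $F_0=\{1\}$, then $E=U_r$. Otherwise, $r\ge1$ and the inductive hypothesis applies to $Y_{r-1}=EF_0$.

\textsc{Case 2:} $F\subseteq U_r$. Then $r\ge1$, and by induction $E_0=U_i$ for some $i<r$. So $F=A_{i+1}\cdots A_r\supseteq A_r$ by Lemma \ref{lem:cancel}(ii). Let $\tau:=a_{r+1,1}$. As $\tau\in EF$, the set $E$ meets the block of $\tau$, say in $ua_{r,y}\tau$ with $u\in U_{r-1}$. Choose $x\notin\{0,y\}$. The product of this element with $a_{r,x}\in F$ lies in $Y_r$, and necessarily in the block of $\tau$. That is,
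\[
ua_{r,y}\tau a_{r,x}=u'a_{r,y'}\tau,\qquad\text{for some }u'\in U_{r-1}\text{ and }y'\in\ZZ/11\ZZ.
\]
Now \ref{G1} forces $u=u'$, $y'=x$, and $y=0$. So $\tau$ commutes with $a_{r,x}$, contrary to \ref{G2}, and this case does not occur.
\end{proof}

\begin{proposition}\label{prop:noncomm}
We have $\Len(X)=\Lm(X)=\{j+1:j\in J\}\cup\{d+1\}$.
\end{proposition}

\begin{proof}
For $i\in\llb0,d\rrb$, let $\mathcal F_i$ be the family of all $F\subseteq G$ with $U_iF=X$. Clearly $R_iV\in\mathcal F_i$. For $i\in J$, call a set \emph{$i$-exceptional} if it equals $R_iV\cup Dt_i$ for some non-empty $D\subseteq D_i$. By Lemma \ref{lem:extra}(i), the set $R_iV\cup\{t_i\}$ is then an $i$-exceptional member of $\mathcal F_i$.

\begin{claim*}
No $i$-exceptional set has the form $A_{i+1}W$. Moreover, if $F\in\mathcal F_i$ and $F\ne R_iV$, then $i\in J$ and $F$ is $i$-exceptional.
\end{claim*}

To see this, split $R_iV$ into the disjoint \emph{parts} $R_i\tau$ ($\tau\in A_{d+1}$) and $R_iB_jt_j$ ($j\in J$). Split an $i$-exceptional set in the same way, adding $Dt_i$ to the part $R_iB_it_i$. The parts are distinguished by their letters of level $d+1$. So, by \ref{G1}, a set $A_hw$ with $h\le d$ that lies in their union lies in a single part. An equation of the form $A_hW=R_iV$ or $A_hW=R_iV\cup Dt_i$ thus splits into one equation for each part.

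The first assertion now follows from Lemma \ref{lem:extra}(iii). We prove the second by induction on $i$, the case $i=0$ being trivial. Let $i\ge1$ and $F\in\mathcal F_i$. Then $A_iF$ belongs to $\mathcal F_{i-1}$ and is not $(i-1)$-exceptional, so
\[
A_iF=R_{i-1}V=A_iR_iV.
\]
If $i\in J$, apply Lemma \ref{lem:extra}(ii) to the part $A_iR_iB_it_i$. On every other part, $A_i$ cancels by Lemma \ref{lem:cancel}(i). This proves the claim.

In particular, each $F\in\mathcal F_i$ is a non-unit of $\Pone(G)$ with
\begin{equation}\label{eq:last}
A_{d+1}\subseteq F\qquad\text{and}\qquad F\cap U_d=R_i.
\end{equation}
Suppose $F=E'F'$ with $E'$ and $F'$ non-units. Applying Lemmas \ref{lem:left} and \ref{lem:cancel}(ii) to $X=(U_iE')F'$, we get $E'=A_{i+1}\cdots A_{i'}$ for some $i'\in\llb i+1,d\rrb$. Thus $i<d$, and $F$ has the form $A_{i+1}W$. It follows that $V\in\mathcal F_d$ is an atom, and so is every $i$-exceptional member of $\mathcal F_i$. On the other hand, $R_iV=A_{i+1}(R_{i+1}V)$ is not an atom for $i<d$. Therefore, $\mathcal F_i$ contains an atom if and only if $i\in J\cup\{d\}$.

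Now let $E_1\ast\cdots\ast E_\ell$ be a factorization of $X$. By Lemma \ref{lem:left}, $E_1\cdots E_h$ is one of $U_0,\dots,U_d$ for each $h<\ell$. As the $E_h$ are atoms, Lemma \ref{lem:cancel}(ii) gives successively $E_h=A_h$ for all $h<\ell$. So the factorizations of $X$ are exactly the words
\[
A_1\ast\cdots\ast A_i\ast F,\qquad\text{with }i\in J\cup\{d\}\text{ and }F\text{ an atom in }\mathcal F_i.
\]
This determines $\Len(X)$. By \eqref{eq:last}, the last atom of a factorization does not occur in any factorization of a different length. Hence all factorizations of $X$ are minimal.
\end{proof}

\begin{theorem}\label{th:groups}
Let $k\ge2$, and let $G$ be a finite or infinite group with $|G|\ge C^k$, where $C:=2^{6000}$. Then, for every non-empty $L\subseteq\llb2,k\rrb$, there is $X\in\Pone(G)$ with $\Len(X)=\Lm(X)=L$.
\end{theorem}

\begin{proof}
We may assume that $k=\max L$. Set $n:=420k$, so that $|G|\ge2^{13n+1}$.

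Suppose $G$ has an abelian subgroup with at least $2^n$ elements. Start with a complete graph on $v_1,\dots,v_{k-1}$ and add, for each $\ell\in L\setminus\{k\}$, a vertex $w_\ell$ adjacent precisely to $v_1,\dots,v_{\ell-2}$. The resulting graph has fewer than $2k$ vertices. Its maximal cliques are $\{v_1,\dots,v_{k-1}\}$ and the sets $\{v_1,\dots,v_{\ell-2},w_\ell\}$, so Theorem \ref{th:graphs} gives the result.

Otherwise, take $d:=k-1$ and $J:=\{\ell-1:\ell\in L\setminus\{k\}\}$. Lemmas \ref{lem:dichotomy} and \ref{lem:generic} provide a generic assignment, and we conclude by Proposition \ref{prop:noncomm}.
\end{proof}

\section{Short factorizations and systems of minimal lengths}\label{sec:full}

The exponential dependence on $k$ in Theorem \ref{th:groups} cannot be improved, even for cyclic groups. The reason is that, in a group of odd order, every set has a factorization of logarithmic length.

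\begin{proposition}\label{prop:short}
Let $G$ be a group with no element of order $2$, and let $X\in\Pone(G)$ be a non-unit. Then $\ell:=\min\Len(X)$ is also the minimum of $\Lm(X)$, and
\[
|X|\ge1+(3/2)^{\ell-1}.
\]
\end{proposition}

\begin{proof}
The monoid $\Pone(G)$ is atomic by Proposition \ref{prop:known}(i), and a shortest factorization is minimal. We prove the inequality by induction on $|X|$. It is trivial if $X$ is an atom. Otherwise, write $X=AY$ with $A$ an atom and, for this $A$, choose $Y\in\Pone(G)$ minimal under inclusion. Then $|Y|\ge2$ and $\min\Len(Y)\ge\ell-1$.

For each $y\in Y\setminus\{1_G\}$, some element of $X$ lies outside $A(Y\setminus\{y\})$. This gives $|Y|-1$ distinct elements of $X$ with exactly one representation as a product from $A\times Y$. Every other element has at most $|A|$ representations, so
\[
|A|\,|Y|\le|Y|-1+|A|\,(|X|-|Y|+1).
\]
Rearranging, we obtain
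\[
|X|-1\ge\bigl(2-1/|A|\bigr)(|Y|-1)\ge\tfrac32(|Y|-1).
\]
In particular $|Y|<|X|$, and $|Y|-1\ge(3/2)^{\ell-2}$ by induction. The inequality follows.
\end{proof}

We now return to the setting of \cite[Theorem 5.7]{AnTr21}.

\begin{theorem}\label{th:main}
Let $H$ be a monoid with $1_H\ne x^2\ne x$ for all $x\in H\setminus\{1_H\}$, let $k\ge2$, and let $C$ be as in Theorem \ref{th:groups}. The following hold:
\begin{enumerate}
\item If $|H|\ge C^k$, then every non-empty subset of $\llb2,k\rrb$ belongs to $\LLm(\Pone(H))$.
\item If $|H|\le(3/2)^{k-1}$, then $\{k\}\notin\LLm(\Pone(H))$.
\item $H$ is infinite if and only if
\[
\LLm(\Pone(H))=\bigl\{\{0\},\{1\}\bigr\}\cup\{L\subseteq\NN_{\ge2}:0<|L|<\infty\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:known}(i), $H$ is non-torsion or a group with no element of order $2$. So (i) follows from Corollary \ref{cor:mult} and Theorem \ref{th:groups}, and (ii) from Proposition \ref{prop:short}.

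As for (iii), all sets of minimal lengths are non-empty and finite by Proposition \ref{prop:known}. The identity has set of minimal lengths $\{0\}$, the atoms have $\{1\}$, and all other elements have a subset of $\NN_{\ge2}$. The equality therefore holds for infinite $H$ by (i), and fails for finite $H$ by (ii).
\end{proof}

\section{Closing remarks}

For a non-trivial group $G$ of odd order, let $\kappa(G)$ be the largest $k$ such that every non-empty subset of $\llb2,k\rrb$ is a set of minimal lengths of $\Pone(G)$. Theorem \ref{th:main} says that $\kappa(G)$ lies between two positive constant multiples of $\log|G|$. We made no effort to optimize the constants, and we do not know whether $\kappa(\ZZ/n\ZZ)/\log n$ has a limit as $n\to\infty$ through odd values. Particular sets can of course be realized far beyond $\kappa(G)$, as the intervals of \cite[Theorem 5.7]{AnTr21} show, and a complete description of $\LLm(\Pone(G))$ for finite $G$ remains open.

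Also, the construction of \S\,\ref{sec:groups} prescribes the lengths but not the number of factorizations of each length. It would be interesting to know whether Corollary \ref{cor:mult} holds for every infinite group.

\end{document}
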